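# A short proof of the Al Sayed–Véron theorems on large solutions of $u_t-\Delta u+u^q=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Sayed and Véron proved existence and uniqueness theorems for solutions of $u_t-\Delta u+u^q=0$ that have locally integrable initial data and blow up on the lateral boundary of a nonsmooth cylinder. We derive both of their main theorems from one comparison theorem. Its proof uses the maximum principle, the heat kernel, three explicit barriers and the convexity of $s^q$. It needs no self-similar solutions, asymptotic expansions or auxiliary boundary value problems. The domain need not be bounded or have compact boundary.

## 1. Results and earlier work

Let $q>1$ and $0<T\le\infty$, and let $\Omega\subsetneq\mathbb R^N$ be a nonempty open set. Put $L=\partial_t-\Delta$ and $\rho(x)=\operatorname{dist}(x,\partial\Omega)$. A *solution* is a nonnegative $C^{2,1}$ function satisfying
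$$Lu+u^q=0\qquad\text{in }\Omega\times(0,T).$$
It has *initial value* $f$ if $u(\cdot,t)\to f$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$. A function on $\Omega\times(0,T)$ is *large* if it tends to $+\infty$ at every point of $\partial\Omega\times(0,T)$.

We consider two hypotheses.

- **(A)** $q(N-2)<N$ and $\partial\Omega=\partial(\mathbb R^N\setminus\overline\Omega)$.
- **(B)** Near each of its points, $\partial\Omega$ is the graph of a continuous function in suitable orthonormal coordinates.

**Theorem 1.** *Let $0\le f\in L^1_{\rm loc}(\Omega)$.*

*(i) Among the solutions with initial value $f$ there is a maximal one, $\overline u_f$.*

*(ii) If $q(N-2)<N$, then $\overline u_f$ is large.*

*(iii) Under (A) or (B), there is at most one large solution with initial value $f$. In particular, under (A), $\overline u_f$ is the unique one.*

### Earlier work

For bounded domains, Theorem 1 is Theorems A and B of Al Sayed and Véron [1]. The body of their paper allows domains with compact boundary. Their results extend the elliptic theory of Keller [4] and Osserman [10], and the elliptic uniqueness theorems of Véron [11] under (A) and of Marcus and Véron [7] under (B). The last of these was generalized in [6].

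The parabolic papers [2, 9, 12] treat a different problem, in which the solution blows up on the whole parabolic boundary. I know of no earlier proof of Theorems A and B other than that of [1], which has four main components.

1. A self-similar solution $t^{-1/(q-1)}H(|x|/\sqrt t)$, singular along the time axis, is built from the theory of equations with measure data. The asymptotics of $H$ at $0$ and at $\infty$ are then determined.
2. Uniqueness is reduced to the case $f=0$. This uses minimal and maximal solutions and a further approximation scheme.
3. Under (A), upper and lower bounds are matched in three regimes of $\rho/\sqrt t$. An infinite sequence of new solutions is then constructed between sub- and supersolutions.
4. Under (B), two families of mixed blow-up problems are solved in smoothed domains. Their limits are compared using monotonicity in time and the one-dimensional profile $H$.

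### What is new

The proof below uses none of these constructions. Part (iii) follows at once from the next theorem, applied in both directions. The same theorem supplies the monotonicity and maximality needed for (i).

**Theorem 2.** *Assume (A) or (B). Let $u,v$ be solutions, with $u$ large. If $(v-u)_+(\cdot,t)\to0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$, then $v\le u$.*

The simplification comes from estimating the *difference* $w=v-u$ by an arbitrary large *supersolution* $z$. We show that $w\le Kz$ with a constant $K=K(N,q)$.

- Working with the difference removes the initial data.
- Since $w_+$ vanishes initially, we can shift $z$ in time. Crude barriers then suffice, and no analysis of the corner $\partial\Omega\times\{0\}$ is needed.
- Since $z$ need only be a supersolution, the estimate applies again to the explicit functions $u-\lambda w$. This forces $w\le0$ without solving any equation.

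The result is also somewhat stronger than in [1]. The boundary need not be compact, and Theorem 2 is an order comparison that does not require $u$ or $v$ to have an initial value.

Several devices are borrowed. The supersolution $u-\lambda(v-u)$ comes from Marcus and Véron [8]. Singular solutions with an exterior pole are used in [11], and local translations in [7, 6]. Time shifts appear in [1], and the addition of a spatially constant solution in [12]. The treatment of spatial infinity follows an idea of Brezis [3].

## 2. Barriers and the maximum principle

A *supersolution* is a $C^{2,1}$ function $z\ge0$ with $Lz+z^q\ge0$. A *subsolution* is a $C^{2,1}$ function $w$, of any sign, with $Lw+w^q\le0$ wherever $w>0$.

We have $(a+b)^q\ge a^q+b^q$ for $a,b\ge0$. Hence a sum of supersolutions is a supersolution, and a difference of two solutions is a subsolution. If $z$ is a supersolution and $K\ge1$, then so is $Kz$.

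Put $\alpha=2/(q-1)$, so that $\alpha q=\alpha+2$. Our three barriers are
$$\phi(t)=\big((q-1)t\big)^{-1/(q-1)},\qquad b_{y,r}(x)=\frac{\kappa\, r^\alpha}{(r^2-|x-y|^2)^\alpha},\qquad s_a(x)=\frac{c}{|x-a|^{\alpha}},$$
where $\kappa^{q-1}=4\alpha(\alpha+1)+2N\alpha$ and $c^{q-1}=\alpha(\alpha+2-N)$. We use $s_a$ only when $q(N-2)<N$, which is exactly the condition $\alpha+2-N>0$.

Direct differentiation shows that $\phi$ is a solution for $t>0$ and that $s_a$ is a solution for $x\ne a$. The function $b_{y,r}$ is a supersolution in the ball $B_r(y)$. Indeed, with $h=r^2-|x-y|^2$,
$$\Delta h^{-\alpha}=\big(4\alpha(\alpha+1)|x-y|^2+2N\alpha h\big)h^{-\alpha-2}\le\kappa^{q-1}r^2h^{-\alpha q}.$$

**Maximum principle.** *Let $D\subset\mathbb R^N$ be open. Let $w$ be a subsolution and $z$ a supersolution in $D\times(0,S)$. If $\limsup(w-z)\le0$ at every point of $D\times\{0\}$ and of $\partial D\times[0,S)$, then $w\le z$.*

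*Proof.* Suppose that $D$ is bounded and the conclusion fails. For some $S'<S$, the function $w-z$ attains a positive maximum over $D\times(0,S']$. At that point $0\le L(w-z)\le z^q-w^q<0$, a contradiction.

If $D$ is unbounded, the bounded case gives $w\le z+b_{0,R}$ in $(D\cap B_R(0))\times(0,S)$. As $R\to\infty$, $b_{0,R}\to0$ pointwise. ∎

As a first application, suppose $q(N-2)<N$ and let $z$ be a large supersolution in $D\times(0,T)$. Then
$$s_a\le z+\phi\quad\text{in }D\times(0,T),\qquad\text{for every }a\notin\overline D. \tag{1}$$
Indeed, $s_a$ is bounded on $D$, while $z+\phi$ tends to $\infty$ at every point of $D\times\{0\}$ and of $\partial D\times[0,T)$.

The next lemma is a standard interior estimate.

**Lemma 3.** *Let $w=v-u$ be a difference of solutions in $\Omega\times(0,T)$, with $w_+(\cdot,t)\to0$ in $L^1_{\rm loc}(\Omega)$ as $t\to0$. Then*
$$w\le\kappa\rho^{-\alpha}\quad\text{in }\Omega\times(0,T), \tag{2}$$
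*and, for every compact $E\subset\Omega$,*
$$w\le C_E\,t\quad\text{on }E\times(0,T), \tag{3}$$
*where $C_E$ does not depend on $u$ or $v$.*

*Proof.* Since $Lw\le0$ where $w>0$, we have $Lj(w)\le0$ for every smooth convex $j$ vanishing on $(-\infty,0]$. By approximation, $Lw_+\le0$ in distributions.

Take $0\le\eta\in C_c^\infty(\Omega)$ equal to $1$ near $E$. Fix $(x,t)\in E\times(0,T)$ and, for $0<s<t$, set
$$\Gamma(y,s)=(4\pi(t-s))^{-N/2}e^{-|x-y|^2/(4(t-s))},\qquad I(s)=\int w_+(y,s)\,\eta(y)\,\Gamma(y,s)\,dy.$$
Then $I(0+)=0$ and $I(t-)=w_+(x,t)$. In distributions,
$$I'(s)\le\int w_+\,(\Gamma\Delta\eta+2\nabla\eta\cdot\nabla\Gamma)\,dy.$$
The derivatives of $\eta$ vanish near $E$, so the bracket is bounded by a constant $C(E,\eta)$. Therefore
$$w_+(x,t)\le C(E,\eta)\int_0^t\!\!\int_{\operatorname{supp}\eta}w_+\,dy\,ds. \tag{4}$$

In particular, $w_+\to0$ locally uniformly as $t\to0$. For any $x\in\Omega$ and $r<\rho(x)$, the maximum principle now gives $w\le b_{x,r}$ in $B_r(x)\times(0,T)$. Evaluating at $x$ and letting $r\to\rho(x)$ proves (2). Inserting (2) into (4) proves (3). ∎

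## 3. Comparison and uniqueness

**Lemma 4.** *Assume (A) or (B). There is $K=K(N,q)\ge1$ such that $w\le Kz$ for every $w$ as in Lemma 3 and every large supersolution $z$ in $\Omega\times(0,T)$.*

*Proof.* Fix $\tau\in(0,T)$, and put $S=T-\tau$ and $\tilde z(x,t)=z(x,t+\tau)$. Then $\tilde z\to\infty$ at every point of $\partial\Omega\times[0,S)$, including those with $t=0$.

We claim that each $y\in\partial\Omega$ has a neighbourhood $U$ such that
$$w\le M\tilde z+C\quad\text{in }(U\cap\Omega)\times(0,S). \tag{5}$$
Here $M>0$ depends only on $N$ and $q$, while $C$ may depend on $y$ and $\tau$.

*Case (A).* Given $x\in\Omega$, let points $a\notin\overline\Omega$ tend to a point of $\partial\Omega$ nearest to $x$. Then (1) gives $c\rho^{-\alpha}\le z+\phi$. We use this at time $t+\tau$. By (2), and since $\phi$ decreases,
$$w\le\frac\kappa c\,\big(\tilde z+\phi(\tau)\big).$$
This is (5).

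*Case (B).* Choose an open coordinate cylinder around $y$ that the graph $\partial\Omega$ divides into an upper and a lower part. Each part is connected and misses $\partial\Omega$, so it either lies in $\Omega$ or is disjoint from $\Omega$. Take a ball $B_r(y)$ whose closure lies in the cylinder.

Let $G$ be the intersection of $B_r(y)$ with a part that lies in $\Omega$. Let $e$ be the vertical unit vector pointing from the graph into that part. Then
$$\partial G\subset\partial\Omega\cup\partial B_r(y),\qquad \overline G+\sigma e\subset\Omega\quad\text{for all small }\sigma>0.$$
By (3) with $E=\overline G+\sigma e$, the subsolution $w(x+\sigma e,t)$ is at most $C_Et$ on $G\times(0,S)$. The supersolution $\tilde z+b_{y,r}$ tends to $\infty$ at every point of $\partial G\times[0,S)$. The maximum principle gives
$$w(x+\sigma e,t)\le\tilde z(x,t)+b_{y,r}(x)\quad\text{in }G\times(0,S).$$
Let $\sigma\to0$. The one or two possible sets $G$ cover $\Omega\cap B_r(y)$, so (5) holds with $M=1$ and $U=B_{r/2}(y)$.

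*Conclusion.* Put $K=M+1$. By (5), $w-K\tilde z\to-\infty$ at every point of $\partial\Omega\times[0,S)$. By (3), $\limsup(w-K\tilde z)\le0$ at every point of $\Omega\times\{0\}$. Hence $w\le K\tilde z$ by the maximum principle. Since $K$ does not depend on $\tau$, we may let $\tau\to0$. ∎

**Proof of Theorem 2.** Put $w=v-u$. For $\lambda\ge0$, the function $z=u-\lambda w$ is a supersolution provided it is nonnegative. Indeed, $u=(z+\lambda v)/(1+\lambda)$, so convexity gives
$$Lz+z^q=z^q+\lambda v^q-(1+\lambda)u^q\ge0.$$

Now set
$$z_n=u-\frac{n}{2K}\,w,\qquad n=0,1,2,\dots$$
The function $z_0=u$ is a large supersolution. If $z_n$ is one, Lemma 4 gives
$$z_{n+1}=z_n-\frac{w}{2K}\ge\frac{z_n}{2}.$$
So $z_{n+1}$ is nonnegative and large, and is therefore a large supersolution too.

By induction, $z_n\ge0$ for all $n$. Thus $w\le 2Ku/n$ for all $n\ge1$, and $w\le0$. ∎

This also proves Theorem 1(iii).

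## 4. The maximal solution

We use two classical facts from [5, Chapters III–V].

- **Solvability for smooth data.** Let $D$ be a bounded smooth open set, $0\le h\in C_c^\infty(D)$ and $k\ge0$. There is a solution in $D\times(0,T)$, continuous on $\overline D\times[0,T)$, that equals $h$ at $t=0$ and $kt^2$ on $\partial D\times[0,T)$.
- **Interior compactness.** The pointwise limit of a locally uniformly bounded sequence of solutions is a solution.

If solutions $u_1,u_2,\dots$ in one cylinder share an initial value, then (3) gives $|u_n-u_1|\le C_Et$ for $x$ in any compact set $E$, uniformly in $n$. With interior compactness, this yields:

> $(*)$ A monotone sequence of solutions with initial value $f$ converges to a solution with initial value $f$.

**A large solution in a smooth set.** Let $D\Subset\Omega$ be a smooth open set. Choose $0\le f_j\in C_c^\infty(D)$ with $f_j\to f$ in $L^1(D)$. Let $v_{j,k}$ be the solution with initial data $f_j$ and lateral data $kt^2$. By the maximum principle, $v_{j,k}$ increases with $k$, and
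$$|v_{i,k}-v_{j,k}|\le e^{t\Delta}|f_i-f_j|,$$
where $e^{t\Delta}$ is the heat semigroup of $\mathbb R^N$.

Hence, as $j\to\infty$, $v_{j,k}$ converges in $L^1(D)$ uniformly in $t$, and uniformly on $\overline D\times[\tau,T)$ for each $\tau>0$. The limit $v_k$ is a solution with initial value $f$, and it takes the lateral values $kt^2$ continuously for $t>0$.

By $(*)$, the $v_k$ increase to a solution $u_D$ with initial value $f$. It is large in $D\times(0,T)$, because $u_D\ge v_k$ for every $k$.

**Proof of Theorem 1(i).** Exhaust $\Omega$ by bounded smooth open sets $D_1\Subset D_2\Subset\cdots$. Each $D_n$ satisfies (B). Let $v$ be any solution in $\Omega\times(0,T)$ with initial value $f$. Theorem 2, applied in $D_n$, gives
$$u_{D_{n+1}}\le u_{D_n}\quad\text{and}\quad v\le u_{D_n}\qquad\text{in }D_n\times(0,T).$$
By the first inequality and $(*)$, applied in each $D_m$, the limit $\overline u_f=\lim_n u_{D_n}$ is a solution in $\Omega\times(0,T)$ with initial value $f$. By the second inequality, it is maximal. ∎

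**Proof of Theorem 1(ii).** Let $a\in\partial\Omega$. Since $a\notin\overline{D_n}$, inequality (1) gives $u_{D_n}\ge s_a-\phi$. Letting $n\to\infty$ and taking the supremum over $a$, we obtain
$$\overline u_f(x,t)\ge c\,\rho(x)^{-\alpha}-\phi(t).$$
So $\overline u_f$ is large. ∎
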